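# Minimal renormalizable flavor symmetry for neutrino oscillations without vacuum alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalizable $A_4$ seesaw model of Ahn, Baek and Gondolo describes neutrino oscillations with five parameters. It needs an extra dimension to align its vacuum, and it predicts masses that cosmology now disfavors. We construct a four-dimensional renormalizable model with two right-handed neutrinos and the flavor group $QD_{16}$. It also has five parameters, and its predictions hold for arbitrary vacuum expectation values. We solve it exactly. The hierarchy must be normal, with $m_1=0$, and one sum rule fixes the Majorana phase and $\cos\delta$. At the present best-fit angles and masses it gives $\delta=180^\circ\pm10^\circ$ (two discrete solutions) and $|m_{ee}|=3.5$ meV. We then classify the two-right-handed-neutrino models with any unitary flavor group, any number of Higgs doublets, arbitrary vacuum expectation values and diagonal charged-lepton couplings. For the normal hierarchy, five parameters is the minimum. The only five-parameter solutions are our mass matrix and its $\mu$–$\tau$ mirror image, which needs the disfavored region $|\delta|<30^\circ$. The phase that violates CP in oscillations also drives leptogenesis.

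## I. INTRODUCTION

With the JUNO data [1], the solar parameters are known at the percent level. For the normal mass hierarchy (NMH), the global analysis of Ref. [2] finds

$$
\begin{gathered}
\sin^2\theta_{12}=0.3033^{+0.0057}_{-0.0056},\qquad \sin^2\theta_{13}=0.02212^{+0.00054}_{-0.00055},\\
\sin^2\theta_{23}=0.546^{+0.017}_{-0.024},\qquad \delta=\left(194^{+22}_{-20}\right)^\circ,\\
\Delta m^2_{21}=(7.42\pm0.07)\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=2.506^{+0.016}_{-0.014}\times10^{-3}\ {\rm eV}^2 .
\end{gathered}\tag{1}
$$

It disfavors the inverted mass hierarchy (IMH) at a nominal $3.8\sigma$. The analysis of Ref. [3] is similar, although its best fit for $\theta_{23}$ lies in the first octant. In the $\Lambda$CDM model, DESI and CMB data give $\sum m_\nu<0.064$ eV at 95% C.L. [4]. This limit weakens if dark energy evolves.

Ahn, Baek and Gondolo [5] obtained a non-zero $\theta_{13}$ from a renormalizable $A_4$ seesaw Lagrangian by allowing the Dirac Yukawa couplings of the three flavors to differ. Their five-parameter model faces two difficulties. First, its prediction $|m_{ee}|\gtrsim0.04$ eV implies $\sum m_\nu\gtrsim0.14$ eV. Second, it requires two scalar triplets to point in different special directions, and the couplings that would misalign them are removed by an extra dimension, following Ref. [6].

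Later and related work has taken three routes.

(i) The alignment can be enforced by a larger group [7] or by supersymmetry. The Littlest Seesaw and its modular relatives [8] reach two or three parameters in this way, but they depend on special values of flavons or moduli. The original version predicts $\sin^2\theta_{12}=0.318$, which is $2.6\sigma$ above Eq. (1).

(ii) With two right-handed neutrinos one can impose texture zeros, which need no alignment. The five-parameter textures of Frampton, Glashow and Yanagida [9] fail for the NMH [10]. Textures with additional equalities have been surveyed as ansätze [11].

(iii) Building on Ref. [12], Ferreira, Lavoura and Ludl [13] showed that a broken interchange of two flavors leaves relations in which the vacuum expectation values (VEVs) cancel. Jurčiukonis and Lavoura [14] built further renormalizable models, with up to four constraints. These use three right-handed neutrinos and a diagonal Dirac mass matrix.

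To our knowledge, it has not been determined how predictive the two-right-handed-neutrino seesaw can be without alignment once non-Abelian groups are allowed. Here we answer this question for the NMH, with a scalar sector made of Higgs doublets, and we construct a model that attains the optimum. The idea of a broken flavor interchange is taken from Refs. [12,13]. The model, its exact solution and the classification are the new results.

Section II presents the model. Section III derives its predictions for oscillations, neutrinoless double beta decay and leptogenesis. Section IV states the classification, and Sec. V concludes. The appendices contain the minimization of the potential, some bounds on the mixing matrix, and the proof of the classification. We work at tree level and at leading order in the seesaw expansion. All numbers come from substitution in closed formulae.

## II. FLAVOR $QD_{16}$ SYMMETRY AND THE SEESAW

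The quasi-dihedral group $QD_{16}$ has 16 elements and two generators, with

$$T^8=S^2=1,\qquad STS=T^3 .\tag{2}$$

A field of charge $Q$, defined modulo 8, is multiplied by $e^{i\pi Q/4}$ under $T$. The three doublet representations have charges $(1,3)$, $(2,6)$ and $(7,5)$, and $S$ exchanges their two components.

We add to the standard model (SM) two right-handed neutrinos $N_{1,2}$ and four Higgs doublets $\eta_{e,\mu}$ and $\phi_{e,\mu}$. The assignments are shown in Table I. The quarks are flavor singlets, so they couple only to the SM doublet $\Phi$.

**TABLE I.** Transformation properties of the fields.

| Field | $(L_e,L_\mu)$ | $L_\tau$ | $(e_R,\mu_R)$ | $\tau_R$ | $N_1$ | $N_2$ | $\Phi$ | $(\eta_e,\eta_\mu)$ | $(\phi_e,\phi_\mu)$ |
|---|---|---|---|---|---|---|---|---|---|
| $Q$ | $(1,3)$ | 0 | $(7,5)$ | 0 | 0 | 0 | 0 | $(7,5)$ | $(2,6)$ |
| $S$ | swap | $+$ | swap | $+$ | $+$ | $-$ | $+$ | swap | swap |

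The bilinears $\bar L_\alpha\ell_{R\beta}$ require Higgs doublets of charge

$$\begin{pmatrix}2&4&1\\4&6&3\\1&3&0\end{pmatrix}.\tag{3}$$

No doublet has charge 1, 3 or 4, so the charged-lepton couplings are diagonal. The operator $\bar L_\alpha\tilde HN_i$ requires $Q_H=7,5,0$ for $\alpha=e,\mu,\tau$. After imposing $S$, the most general renormalizable Yukawa and mass terms are

$$
\begin{aligned}
-\mathcal L={}&y_\ell(\bar L_e\phi_ee_R+\bar L_\mu\phi_\mu\mu_R)+y_\tau\bar L_\tau\Phi\,\tau_R\\
&+y_1(\bar L_e\tilde\eta_e+\bar L_\mu\tilde\eta_\mu)N_1+y_2(\bar L_e\tilde\eta_e-\bar L_\mu\tilde\eta_\mu)N_2+y_3\bar L_\tau\tilde\Phi N_1\\
&+\tfrac12M_1\overline{N_1^c}N_1+\tfrac12M_2\overline{N_2^c}N_2+{\rm h.c.},
\end{aligned}\tag{4}
$$

with $M_{1,2}>0$ by a choice of phases.

The potential contains all invariant quartic terms and arbitrary quadratic terms. The latter break $QD_{16}$ softly. Since they have dimension two, they require no new counterterms in Eq. (4). Appendix A shows that any set of neutral VEVs $v_H=\langle H^0\rangle$ with $\sum|v_H|^2=v^2=(174\ {\rm GeV})^2$ can be the global minimum, with four heavy doublets and one SM-like doublet. We therefore assume no relation among the VEVs.

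The charged-lepton masses are $|y_\ell v_{\phi_e}|$, $|y_\ell v_{\phi_\mu}|$ and $|y_\tau v_\Phi|$. The neutrino mass terms are

$$m_D=\begin{pmatrix}y_1v_{\eta_e}^*&y_2v_{\eta_e}^*\\ y_1v_{\eta_\mu}^*&-y_2v_{\eta_\mu}^*\\ y_3v_\Phi^*&0\end{pmatrix},\qquad M_R={\rm Diag}(M_1,M_2).\tag{5}$$

After rephasing the lepton fields, the seesaw matrix $m_\nu=-m_DM_R^{-1}m_D^T$ becomes

$$m_\nu=uu^T+\rho\,ww^T=\begin{pmatrix}(1+\rho)d_e^2&(1-\rho)d_ed_\mu&d_ed_\tau\\(1-\rho)d_ed_\mu&(1+\rho)d_\mu^2&d_\mu d_\tau\\ d_ed_\tau&d_\mu d_\tau&d_\tau^2\end{pmatrix},\tag{6}$$

where $u=(d_e,d_\mu,d_\tau)^T$, $w=(d_e,-d_\mu,0)^T$ and

$$d_{e,\mu}=\frac{|y_1v_{\eta_{e,\mu}}|}{\sqrt{M_1}},\qquad d_\tau=\frac{|y_3v_\Phi|}{\sqrt{M_1}},\qquad \rho=\frac{y_2^2M_1}{y_1^2M_2}.\tag{7}$$

There are five real parameters, and $\arg\rho$ is the only phase. The VEVs enter only through the flavor rescalings $d_\alpha$, which is why no alignment is needed.

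The form (6) also survives the one-loop SM running below the heavy thresholds. That running multiplies the element $m_{\alpha\beta}$ by a factor $I\,I_\alpha I_\beta$ [15], and so only changes the $d_\alpha$. We neglect the loop corrections at and between the heavy thresholds.

There is a direct link to Ref. [5]. In the $A_4$ Lagrangian of that paper, assign $\tau$ to the trivial singlet and take $\langle\chi\rangle\propto(1,0,0)$ and $\langle\eta\rangle\propto(0,1,1)$. One heavy neutrino decouples. In the mass basis of the other two, the rows of $m_D$ are proportional to $(-1,\pm i\sqrt3)$ and $(1,0)$, which is the pattern (5). However, $A_4$ does not protect the equality of the two VEVs of $\eta$. The assignments of Table I produce the same pattern without such a condition.

## III. PHENOMENOLOGY OF LIGHT NEUTRINOS

Let $U$ be the mixing matrix in the standard parametrization, without Majorana phases. We write $P_{\alpha i}=|U_{\alpha i}|^2$, and $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ for the Jarlskog invariant. Our general statements hold throughout the region

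$$
\begin{gathered}
0.286\le s_{12}^2\le0.322,\qquad 0.0204\le s_{13}^2\le0.0241,\qquad 0.41\le s_{23}^2\le0.59,\\
8.49\le \sqrt{\Delta m^2_{21}}/{\rm meV}\le8.74,\qquad 49.6\le\sqrt{\Delta m^2_{31}}/{\rm meV}\le50.6 ,
\end{gathered}\tag{8}
$$

with $\delta$ unrestricted. It contains the $3\sigma$ ranges of Ref. [2]. For the IMH we use only the ranges of the angles.

The matrix (6) has rank two, so one neutrino is massless. Its null vector $n$ obeys $u\cdot n=w\cdot n=0$. Hence $d_en_e=d_\mu n_\mu$, and

$$m_{ee}\,n_e^2=m_{\mu\mu}\,n_\mu^2 .\tag{9}$$

This condition is also sufficient. Suppose that a rank-two matrix obeys Eq. (9), and that its entries and those of $n$ are non-zero. The first two rows of $m_\nu n=0$ then give $m_{e\tau}n_e=m_{\mu\tau}n_\mu$. Define $u_\alpha=m_{\alpha\tau}/\sqrt{m_{\tau\tau}}$. The matrix $m_\nu-uu^T$ has a vanishing third row and column and annihilates $n$. It is therefore proportional to $ww^T$ with $w=(u_e,-u_\mu,0)^T$. After rephasing we recover Eq. (6), with

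$$d_\alpha^2=\frac{|m_{\alpha\tau}|^2}{|m_{\tau\tau}|},\qquad \rho=\frac{m_{\mu\mu}m_{\tau\tau}}{m_{\mu\tau}^2}-1 .\tag{10}$$

For the NMH, $m_\nu=U\,{\rm Diag}(0,m_2e^{i\varphi},m_3)\,U^T$ up to rephasing, and $n_\alpha=U_{\alpha1}^*$. With $a_\alpha=U_{\alpha1}^*U_{\alpha3}$ and $b_\alpha=U_{\alpha1}^*U_{\alpha2}$, Eq. (9) reads

$$\frac{m_2}{m_3}\,e^{i\varphi}=\frac{a_\mu^2-a_e^2}{b_e^2-b_\mu^2}.\tag{11}$$

Its phase gives the Majorana phase $\varphi$. To take its modulus we use the identity $|x^2-y^2|^2=(|x|^2-|y|^2)^2+4({\rm Im}\,xy^*)^2$. The result is the exact sum rule

$$\boxed{\;r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{\mathcal A^2+4J^2}{\mathcal B^2+4J^2}\;}\tag{12}$$

where

$$\mathcal A=P_{\mu1}P_{\mu3}-P_{e1}P_{e3},\qquad \mathcal B=P_{e1}P_{e2}-P_{\mu1}P_{\mu2}.\tag{13}$$

For the IMH, $n_\alpha=U_{\alpha3}^*$, and the same steps give

$$\frac{m_1^2}{m_2^2}=\frac{\mathcal A'^2+4J^2}{\mathcal A^2+4J^2},\qquad \mathcal A'=P_{\mu2}P_{\mu3}-P_{e2}P_{e3}.\tag{14}$$

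Appendix B shows that $\mathcal A'>\mathcal A>0$ for every $\delta$. Equation (14) would then require $m_1>m_2$, so the IMH is excluded. At the central values in Eq. (1), the model therefore predicts $\sum m_\nu=58.7$ meV, the smallest value that oscillations permit.

We now solve Eq. (12) for $\delta$. It is equivalent to $F=0$, where

$$F=r\mathcal B^2-\mathcal A^2-4(1-r)J^2 .\tag{15}$$

In the region (8) we have $r<0.0311$, and Appendix B gives

$$\mathcal A>0.0167,\qquad 0<\mathcal B<0.189,\qquad J^2\ge9.6\times10^{-4}\sin^2\delta .\tag{16}$$

For $\cos\delta\ge0$ it also gives $\mathcal A>0.050$. This exceeds $\sqrt r\,\mathcal B$, so $F<0$ there.

As $\cos\delta$ grows from $-1$ to $0$, $P_{\mu1}$ grows, $P_{\mu1}+P_{\mu2}$ stays fixed, and $P_{\mu1}$ remains below $P_{\mu2}$. Thus $\mathcal A$ and $J^2$ increase while $\mathcal B$ decreases, and $F$ is strictly decreasing. It follows that there is at most one solution for $\cos\delta$. It exists if and only if

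$$\mathcal A\le\sqrt r\,\mathcal B\quad\text{at }\delta=180^\circ .\tag{17}$$

Inserting the bounds (16) in $F=0$ gives $\sin^2\delta<0.224$. Everywhere in the region (8), therefore,

$$|\delta-180^\circ|<30^\circ .\tag{18}$$

Condition (17) is a lower bound on the atmospheric angle. Linearized around the central values, it reads

$$s_{23}^2\ \ge\ 0.514+2.1\,(s_{12}^2-0.3033)-15\,(s_{13}^2-0.02212)-5.5\,(r-0.02961).\tag{19}$$

The right-hand side is $0.514\pm0.015$ if the errors in Eq. (1) are treated as uncorrelated. The model thus favors the second octant.

The effective mass in neutrinoless double beta decay follows by eliminating $m_2e^{i\varphi}$ with Eq. (11):

$$|m_{ee}|=m_3P_{\mu1}\sqrt{\frac{(P_{e2}P_{\mu3}-P_{e3}P_{\mu2})^2+4J^2}{\mathcal B^2+4J^2}} .\tag{20}$$

Table II lists the predictions as functions of $\theta_{23}$.

**TABLE II.** Solutions of Eqs. (12) and (20), with $\theta_{12}$, $\theta_{13}$ and the mass splittings at the central values of Eq. (1).

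| $s_{23}^2$ | 0.514 | 0.530 | 0.546 | 0.570 | 0.587 |
|---|---|---|---|---|---|
| $\lvert\delta-180^\circ\rvert$ | $0^\circ$ | $7.0^\circ$ | $10.1^\circ$ | $13.7^\circ$ | $15.8^\circ$ |
| $\lvert J\rvert$ | 0 | 0.0041 | 0.0058 | 0.0078 | 0.0090 |
| $\lvert m_{ee}\rvert$ [meV] | 3.66 | 3.56 | 3.46 | 3.30 | 3.19 |

At $s_{23}^2=0.546$ one has $\mathcal A=0.02716$, $\mathcal B=0.17146$ and $4J^2=1.37\times10^{-4}$. One of the two solutions is $\delta=190.1^\circ$, $\varphi=21.4^\circ$, and Eq. (10) gives

$$(d_e^2,\,d_\mu^2,\,d_\tau^2)=(2.18,\ 18.79,\ 24.81)\ {\rm meV},\qquad \rho=0.560+0.288\,i .\tag{21}$$

This point reproduces the central values of the three angles and both mass splittings. Its value of $\delta$ is a prediction, and it lies $0.2\sigma$ from the best fit in Eq. (1). The other solution, $\delta=169.9^\circ$, has $\rho\to\rho^*$.

Since there is only one phase, CP violation at low and high energy is related, as in Ref. [9]. Define

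$$\tilde m=u\cdot u,\qquad \tilde m'=w\cdot w,\qquad \Delta=u\cdot w=d_e^2-d_\mu^2 .$$

We have $\Delta<0$, because $d_e/d_\mu=|U_{\mu1}/U_{e1}|<1$. The off-diagonal elements of $h=m_\nu m_\nu^\dagger$ are

$$
\begin{gathered}
h_{e\mu}=d_ed_\mu(\tilde m-|\rho|^2\tilde m'+2i\Delta\,{\rm Im}\rho),\\
h_{\mu\tau}=d_\mu d_\tau(\tilde m-\rho\Delta),\qquad h_{\tau e}=d_\tau d_e(\tilde m+\rho^*\Delta).
\end{gathered}\tag{22}
$$

The cofactor matrix of $m_\nu$ is $\rho\,(u\times w)(u\times w)^T$, so $m_2m_3=|\rho|(\tilde m\tilde m'-\Delta^2)$. The identity ${\rm Im}(h_{e\mu}h_{\mu\tau}h_{\tau e})=J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$ then gives

$$J=\frac{2\,d_e^2d_\mu^2d_\tau^2\,\Delta\,|\rho|\,{\rm Im}\rho}{m_2m_3(m_3^2-m_2^2)} .\tag{23}$$

For leptogenesis [16], take the extra doublets heavier than $N_{1,2}$. The light doublet then has the Yukawa matrix $Y=m_D/v$, with

$$(Y^\dagger Y)_{11}=\frac{M_1\tilde m}{v^2},\qquad (Y^\dagger Y)_{12}^2=\frac{M_1M_2\,\rho\,\Delta^2}{v^4}.$$

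For $M_1\ll M_2$, the lepton asymmetry per $N_1$ decay [17] is

$$\varepsilon_1=-\frac{3}{16\pi}\frac{M_1}{M_2}\frac{{\rm Im}[(Y^\dagger Y)_{12}^2]}{(Y^\dagger Y)_{11}}=-\frac{3M_1}{16\pi v^2}\,\frac{\Delta^2}{\tilde m}\,{\rm Im}\rho .\tag{24}$$

A baryon excess needs $\varepsilon_1<0$. By Eq. (23) this means $\sin\delta<0$, which selects $\delta=190^\circ$, the solution closer to the best fit. If $M_2\ll M_1$, the sign is reversed.

To estimate the scale, we use the one-flavor result $\eta_B\simeq-0.96\times10^{-2}\varepsilon_1\kappa$ with $\kappa\simeq0.02\,(10\ {\rm meV}/\tilde m)^{1.1}$ [18]. At the point (21), $\varepsilon_1=-3.4\times10^{-18}M_1/{\rm GeV}$ and $\kappa\simeq3.8\times10^{-3}$. The observed $\eta_B\simeq6.1\times10^{-10}$ is obtained for

$$M_1\simeq5\times10^{12}\ {\rm GeV}.\tag{25}$$

This estimate assumes a reheating temperature of order $M_1$ or higher, and it is uncertain by a factor of about two.

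## IV. MINIMALITY AND UNIQUENESS OF THE MASS MATRIX

We now ask whether another symmetry could do better. Consider all models with the following properties.

1. The fields are those of the SM, two right-handed neutrinos, and any finite number of Higgs doublets.
2. An arbitrary group $G$ acts unitarily on their flavor indices. The Yukawa couplings and the non-singular matrix $M_R$ are the most general ones that $G$ allows.
3. In some basis, the charged-lepton mass matrix is diagonal for all allowed couplings and all VEVs, and it can have three distinct non-zero masses.
4. The neutral VEVs are arbitrary.

Property 3 is the absence of tree-level flavor-changing neutral couplings of the charged leptons. It holds in Ref. [5] and in Sec. II.

By the number of parameters of a model we mean the real dimension of the set of matrices $m_\nu$, modulo rephasing, obtained as all couplings and VEVs vary. A general rank-two matrix has seven.

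**Theorem.** *For each such model, at least one of the following holds.*

*(i) The model has six or seven parameters.*

*(ii) Each of its matrices $m_\nu$ is of one of these types:*

- *zero: $m_{\alpha\beta}=0$ for some $\alpha,\beta$, possibly equal;*
- *scaling: $m_{\alpha\alpha}m_{\beta\beta}=m_{\alpha\beta}^2$ for some $\alpha\ne\beta$;*
- *cyclic: $|m_{\mu\mu}m_{\tau\tau}|\le|m_{ee}|\,(2|m_{\mu\tau}|+|m_{ee}|)$;*
- *$\mu$–$\tau$: Eq. (6) with $(e,\mu,\tau)$ replaced by $(\mu,\tau,e)$.*

*(iii) Up to limiting cases, its matrices form the whole five-parameter family (6), or that family with $\mu$ and $\tau$ exchanged.*

The proof is in Appendix C and uses no experimental input. We now show that each type in (ii) is impossible for the NMH in the region (8).

*Zero.* A vanishing element requires $r=\xi_\alpha\xi_\beta$, where $\xi_\alpha=P_{\alpha3}/P_{\alpha2}$. We have $0.064<\xi_e<0.087$. For $\alpha=\mu,\tau$ we have $\xi_\alpha\ge P_{\alpha3}/(1-P_{\alpha3})>0.66$. Thus $\xi_e^2<0.008$, and all other products exceed $0.042$. Neither is compatible with $0.028<r<0.0311$.

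*Scaling.* Let $\gamma$ be the third flavor. Then $|m_{\alpha\alpha}m_{\beta\beta}-m_{\alpha\beta}^2|=m_2m_3P_{\gamma1}$, and no $P_{\gamma1}$ vanishes.

*Cyclic.* We have $|m_{ee}|<4.1$ meV and $|m_{\mu\tau}|\le(m_2+m_3)/2<29.7$ meV, so the right-hand side is below $261\ {\rm meV}^2$. On the other hand, $|m_{\alpha\alpha}|\ge m_3P_{\alpha3}-m_2(1-P_{\alpha3})$. One of $P_{\mu3},P_{\tau3}$ exceeds $0.487$ and the other exceeds $0.400$. The left-hand side is therefore above $19.6\times14.5>284\ {\rm meV}^2$.

*$\mu$–$\tau$.* Write Eq. (11) for this pair of flavors and use $\sum a_\alpha=\sum b_\alpha=0$. This gives

$$r=\xi_e\,\frac{|a_\mu-a_\tau|^2}{|b_\mu-b_\tau|^2}.\tag{26}$$

Here

$$
\begin{aligned}
|a_\mu-a_\tau|&=c_{13}\,|s_{12}\sin2\theta_{23}-c_{12}s_{13}\cos2\theta_{23}\,e^{-i\delta}|>0.49,\\
|b_\mu-b_\tau|&\le|b_\mu|+|b_\tau|\le\tfrac12(1+s_{13}^2)<0.513 .
\end{aligned}
$$

Hence $r>0.058$, which is too large.

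Finally, exchanging $\mu$ and $\tau$ amounts to $\theta_{23}\to90^\circ-\theta_{23}$ and $\delta\to\delta+180^\circ$, and the region (8) is invariant under this map. Together with Eq. (18), we obtain the following result.

**Corollary.** *A model with properties 1–4 that fits the region (8) with the NMH has at least five parameters. If it has exactly five, its mass matrix is either Eq. (6), with $|\delta-180^\circ|<30^\circ$, or the $\mu$–$\tau$ mirror image of Eq. (6), with $|\delta|<30^\circ$.*

The mirror solution lies entirely outside the $2\sigma$ range $155^\circ\le\delta\le278^\circ$ of Ref. [2], where $\delta=0$ is disfavored at $3.2\sigma$. At the $2\sigma$ level, Eq. (6) is thus the only five-parameter possibility.

The theorem does not cover singlet scalars, a third right-handed neutrino, generalized CP symmetries, or soft breaking in $M_R$. It also does not count relations between $m_\nu$ and the charged-lepton masses, such as those of the first paper in Ref. [14].

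## V. CONCLUSIONS

We have constructed a renormalizable seesaw model that has as few low-energy parameters as the $A_4$ model of Ref. [5] and needs neither vacuum alignment nor an extra dimension. It uses one more Higgs doublet, but it has no scalar singlets and one fewer right-handed neutrino.

The model requires the normal hierarchy with $m_1=0$, and it obeys the exact sum rule (12). For the present best-fit angles and masses it gives $\delta=190^\circ$ or $170^\circ$, and $|m_{ee}|=3.5$ meV. Leptogenesis from $N_1$ decays selects the first value, with $M_1\sim5\times10^{12}$ GeV.

We have also proved that, for the normal hierarchy, no unitary flavor group gives a viable model with fewer parameters in the class of Sec. IV. The mass matrix is unique there up to its $\mu$–$\tau$ mirror image.

The model would be ruled out by the inverted hierarchy, by $|\delta-180^\circ|\ge30^\circ$, or by a value of $\theta_{23}$ violating Eq. (17). A neutrinoless double beta decay signal from light-neutrino exchange with $|m_{ee}|>4.1$ meV would also exclude it.

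## APPENDIX A: THE HIGGS POTENTIAL

Denote the five doublets by $H_i$. Let $V_4$ be any invariant quartic potential that is strictly positive away from the origin. This condition holds in an open set of couplings, for instance near $(\sum H_i^\dagger H_i)^2$.

Choose any complex $v_i$ with $\sum|v_i|^2=v^2$. Define $H_0=\sum v_i^*H_i/v$, and let $H'_k$, $k=1,\dots,4$, be the orthogonal combinations. Gauge invariance implies

$$V_4=\lambda(H_0^\dagger H_0)^2+(H_0^\dagger H_0)\,\Lambda+V',\qquad \Lambda=\sum_k\lambda_kH_0^\dagger H'_k+{\rm h.c.},\tag{A1}$$

where $\lambda>0$ and $V'$ is at least quadratic in the $H'_k$. Take the quadratic terms

$$V_2=-2\lambda v^2H_0^\dagger H_0-v^2\Lambda+M_H^2z^2,\qquad z^2=\sum_kH_k'^\dagger H'_k .\tag{A2}$$

With $x=H_0^\dagger H_0-v^2$, the full potential satisfies

$$V+\lambda v^4=\lambda x^2+x\Lambda+M_H^2z^2+V' .\tag{A3}$$

Because $V_4$ is strictly positive, $V>0$ outside a ball in field space whose radius $R$ is of order $v$ and independent of $M_H$. Inside the ball,

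$$V+\lambda v^4\ge\lambda x^2-CR\,|x|\,z+(M_H^2-CR^2)z^2,\tag{A4}$$

where $C$ depends only on the quartic couplings. For large enough $M_H$, this quadratic form is positive definite.

The global minimum is then $x=z=0$. Up to a gauge transformation it is the neutral vacuum $\langle H_i^0\rangle=v_i$, and it has no discrete degeneracy. A small change of the couplings moves the $v_i$, which leaves the form (6) intact.

## APPENDIX B: BOUNDS ON THE MIXING MATRIX

In the standard parametrization, $P_{e1}=c_{12}^2c_{13}^2$, $P_{e2}=s_{12}^2c_{13}^2$, $P_{e3}=s_{13}^2$, $P_{\mu3}=s_{23}^2c_{13}^2$, and

$$
\begin{aligned}
P_{\mu1}&=|s_{12}c_{23}+c_{12}s_{23}s_{13}e^{i\delta}|^2,\\
P_{\mu2}&=|c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}|^2,\\
P_{\mu2}-P_{\mu1}&=\cos2\theta_{12}\,(c_{23}^2-s_{23}^2s_{13}^2)-\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\cos\delta .
\end{aligned}\tag{B1}
$$

Bounding each factor with Eq. (8) gives, for every $\delta$,

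$$
\begin{gathered}
0.194<P_{e1}P_{e2}<0.210,\qquad P_{e1}P_{e3}<0.0168,\qquad 0.400<P_{\mu3}<0.578,\\
P_{\mu1}>0.058,\qquad P_{\mu2}>0.21,\\
P_{\mu1}P_{\mu3}\ge c_{13}^2\,(s_{12}s_{23}c_{23}-c_{12}s_{23}^2s_{13})^2>0.0335 .
\end{gathered}\tag{B2}
$$

The last line gives $\mathcal A>0.0167$. Since $0.422<P_{\mu1}+P_{\mu2}<0.600$, we have $0.058\times0.364<P_{\mu1}P_{\mu2}<0.09$. Hence $0.10<\mathcal B<0.189$.

The bound on $J^2$ in Eq. (16) follows from $s_{12}^2c_{12}^2>0.204$, $s_{23}^2c_{23}^2>0.2418$ and $s_{13}^2c_{13}^4>0.0195$.

For $\cos\delta\ge0$, we have $P_{\mu1}P_{\mu3}\ge s_{12}^2s_{23}^2c_{23}^2c_{13}^2>0.067$, so $\mathcal A>0.050$. For $\cos\delta\le0$, Eq. (B1) gives $P_{\mu2}>P_{\mu1}$.

For any $\delta$, Eq. (B1) gives $P_{\mu2}-P_{\mu1}>0.140-0.146=-0.006$. Therefore

$$\mathcal A'-\mathcal A=P_{\mu3}(P_{\mu2}-P_{\mu1})+P_{e3}(P_{e1}-P_{e2})>-0.0035+0.0070>0 .\tag{B3}$$

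## APPENDIX C: PROOF OF THE CLASSIFICATION

We write $g_L$ and $g_N$ for the action of $g\in G$ on the lepton doublets and on the right-handed neutrinos.

**Lepton doublets.** Let $m_\ell$ be an allowed charged-lepton mass matrix with distinct non-zero masses. The matrix $g_Lm_\ell m_\ell^\dagger g_L^\dagger$ equals $m_\ell m_\ell^\dagger$ evaluated at the transformed VEVs, so it is diagonal. Hence $g_L$ is a permutation matrix with phases.

Let $K$ be the normal subgroup that acts diagonally, with characters $\chi_e,\chi_\mu,\chi_\tau$. Then $G/K\subset S_3$.

The three characters are different. Suppose instead that $\chi_\alpha=\chi_\beta$ with $\alpha\neq\beta$, and let $E_{\alpha\beta}$ be the matrix unit. Then $Z=\sum_{g\in G/K}g_LE_{\alpha\beta}g_L^\dagger$ commutes with $G$. It has $Z_{\alpha\beta}=1$, because only the identity permutation fixes two flavors. So $Zm_\ell$ is an allowed non-diagonal mass matrix, contrary to property 3.

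**Right-handed neutrinos.** Choose a basis in which one allowed $M_R$ is diagonal and positive. The condition $g_N^TM_Rg_N=M_R$ and unitarity imply that $g_N$ commutes with $M_R^2$, and hence with $M_R$. It follows that $g_N$ is real and orthogonal.

In this basis $M_R\propto1$ is allowed, and every allowed $M_R$ commutes with $G$. Every non-singular one has an inverse square root that is a polynomial in $M_R$, and this can be absorbed in the Yukawa couplings. In suitable units, the light mass matrices are therefore exactly

$$m_\nu=-XX^T,\tag{C1}$$

where $X$ runs over the allowed Dirac matrices.

**Allowed Dirac matrices.** The group acts on the space $\mathcal V$ of $3\times2$ matrices by $X\to g_LXg_N^T$. A Yukawa coupling is an equivariant linear map from the conjugated VEVs to $\mathcal V$. Its image $W$ is an invariant subspace, and the allowed $X$ fill the union of these images. Schur's lemma gives four rules.

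- Parts of $X$ that share no irreducible representation vary independently.
- An irreducible representation that occurs once in $\mathcal V$ is either arbitrary or zero.
- If it occurs twice, then both copies vanish, or they are arbitrary multiples of one arbitrary vector, or both are arbitrary. These cases correspond to zero, one, or at least two matching Higgs multiplets.
- The summands in any decomposition of $\mathcal V$ into invariant subspaces can be rescaled independently.

If a diagonal element of $m_\nu$ vanishes identically, we are in the zero type. Otherwise, we write the rows of a generic $X$ as $X_\alpha=x_\alpha(\cos\vartheta_\alpha,\sin\vartheta_\alpha)$, with complex $x_\alpha$ and $\vartheta_\alpha$. Then

$$m_{\alpha\beta}=-x_\alpha x_\beta\cos(\vartheta_\alpha-\vartheta_\beta).\tag{C2}$$

We call the angles *free* if their two differences cover an open subset of $\mathbb C^2$.

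Suppose that $G$ fixes a flavor $\gamma$. Then row $\gamma$ and the pair of other rows can be rescaled independently. Free angles then give at least $4+2=6$ parameters, which is alternative (i).

**The four cases.** The image of $K$ in $O(2)$ is one of the following:

(a) a subgroup of $\{\pm1\}$;

(b) an Abelian group containing a reflection;

(c) a group of rotations not contained in $\{\pm1\}$;

(d) a non-Abelian group.

In cases (b) and (c), $K$ has two eigenvectors with different characters. Let $p_\alpha,q_\alpha$ be the components of row $\alpha$ along them, and set $t_\alpha=p_\alpha/q_\alpha$. Then

$$
\begin{aligned}
&\text{(b)}\quad -m_{\alpha\beta}=p_\alpha p_\beta+q_\alpha q_\beta,&& t_\alpha=\cot\vartheta_\alpha,\\
&\text{(c)}\quad -m_{\alpha\beta}=p_\alpha q_\beta+q_\alpha p_\beta,&& t_\alpha=e^{2i\vartheta_\alpha}.
\end{aligned}\tag{C3}
$$

Each element of $G$ either preserves or exchanges the columns $p$ and $q$. Two entries in the same row, or in the same column, carry different characters of $K$.

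We treat case (d) first, and then cases (a)–(c) for each possible $G/K$.

**1. Case (d).** Each row is an irreducible representation of $K$. An equivalence between two rows has the form $X_\beta\propto X_\alpha\sigma$. Under conjugation by $K$, the matrix $\sigma$ must transform with the non-trivial ratio of $\chi_\alpha$ and $\chi_\beta$.

One possibility is the antisymmetric matrix $\epsilon$, whose character is the determinant. A symmetric traceless $\sigma$ is possible only if the image of $K$ is the symmetry group of the square. That group supplies two reflections $\sigma$, with two further real characters. If all three rows are equivalent, the three ratios of characters are different, so exactly one pair of rows is related by $\epsilon$.

Suppose that $G$ permutes the flavors transitively. One equivalence between rows would imply all three. This would single out the pair related by $\epsilon$, since conjugation preserves the determinant, and contradict transitivity. So the rows are inequivalent and $\mathcal V$ is irreducible. Then $X$ is arbitrary or zero.

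Suppose instead that $G$ fixes a flavor. Consider an image $W$ on which no row vanishes. Its dimension is 6, 4 or 2.

- If $\dim W=6$, the angles are free.
- If $\dim W=4$, the rows obey one linear relation. A relation $X_\beta\propto X_\alpha\epsilon$ gives $m_{\alpha\beta}=0$. A relation through a reflection fixes only $\vartheta_\alpha+\vartheta_\beta$, so the angles are free. If the relation involves all three rows, changing $x_\alpha/x_\beta$ moves $\vartheta_\gamma$ at fixed $\vartheta_{\alpha,\beta}$, so they are again free.
- If $\dim W=2$, all rows are related. One pair is related by $\epsilon$, which gives a zero.

**2. Trivial $G/K$.** In case (a), each row is arbitrary or zero. In cases (b) and (c), each entry $p_\alpha,q_\alpha$ is arbitrary or zero.

In case (c), a zero entry gives $m_{\alpha\alpha}=0$. In case (b), at most one zero entry leaves the angles free. Two zeros in the same column give the scaling type, and two zeros in different columns give the zero type.

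**3. $G/K=Z_2$.** Let $g$ exchange the flavors $\alpha,\beta$ and fix $\gamma$.

*Case (a).* Since $g^2\in K$, the matrix $g_N$ is $\pm1$, $\pm\epsilon$ or a reflection. Rows $\alpha,\beta$ form two copies of one irreducible doublet. Row $\gamma$ splits into singlets and is independent of them.

If the two copies are arbitrary, the angles are free. If they are non-zero but not arbitrary, then

$$X_\beta=\lambda\,X_\alpha g_N^T,\tag{C4}$$

with $X_\alpha$ and $\lambda$ arbitrary. For $g_N=\pm1$ this is the scaling type. For $g_N=\pm\epsilon$ it gives $m_{\alpha\beta}=0$.

For a reflection, choose $g_N={\rm Diag}(1,-1)$, so that $\vartheta_\beta=-\vartheta_\alpha$. The two entries of row $\gamma$ are inequivalent singlets. If both are present, the angles are free. If only one is present, $X$ has the pattern of Eq. (5), up to an exchange of columns, with all parameters arbitrary. This is alternative (iii) or the $\mu$–$\tau$ type, depending on the pair $\alpha,\beta$.

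*Cases (b) and (c), with $g$ preserving the columns.* The pairs $(p_\alpha,p_\beta)$ and $(q_\alpha,q_\beta)$ are irreducible doublets, independent of the singlets $p_\gamma,q_\gamma$. If one doublet vanishes, we have the scaling type.

If both come from a single Higgs multiplet, the characters force $q_\beta=\lambda p_\alpha$ and $q_\alpha=c\lambda p_\beta$, with $c$ fixed and $\lambda$ arbitrary. Then $t_\alpha$ and $t_\beta$ are still independent. They are also independent if the two doublets are arbitrary. In both situations the angles are free.

*Cases (b) and (c), with $g$ exchanging the columns.* Now $\mathcal V$ is the sum of three invariant subspaces,

$$\mathcal V_1=(p_\alpha,q_\beta),\qquad \mathcal V_2=(q_\alpha,p_\beta),\qquad \mathcal V_3=(p_\gamma,q_\gamma).\tag{C5}$$

If one of them vanishes, Eq. (C3) gives the zero type. Otherwise $t_\gamma$ is arbitrary, because $\mathcal V_3$ is irreducible. Rescaling $\mathcal V_1$ changes $t_\alpha$ at fixed $t_\gamma$ and at fixed

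$$t_\alpha t_\beta=\frac{p_\alpha}{q_\beta}\cdot\frac{p_\beta}{q_\alpha}.$$

Each of $\mathcal V_{1,2}$ is either irreducible or a sum of two inequivalent singlets. Each factor in this product is accordingly one of the following:

- arbitrary;
- constant, when only one of the two singlets is present;
- a constant times $t_\gamma^{\pm1}$, when the subspace is tied to $\mathcal V_3$.

Since $\mathcal V_1$ and $\mathcal V_2$ share no character of $K$, the last option occurs at most once. So either all three $t$'s are independent, or they fill a surface

$$t_\alpha t_\beta=c\,t_\gamma^{\,k},\qquad k\in\{0,\pm1\}.\tag{C6}$$

The angles are free unless a common shift of the $\vartheta$'s is everywhere tangent to this surface. In case (c), tangency would require $k=2$. In case (b), it requires

$$(t_\alpha+t_\beta)\left(1+\frac1{t_\alpha t_\beta}\right)=k\left(t_\gamma+\frac1{t_\gamma}\right).\tag{C7}$$

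The sum $t_\alpha+t_\beta$ varies at fixed $t_\alpha t_\beta$ and $t_\gamma$. Equation (C7) therefore forces $t_\alpha t_\beta=-1$, which is $m_{\alpha\beta}=0$.

**4. $G/K=Z_3$ or $S_3$.** If some image is $W=\mathcal V$, the model has seven parameters. It remains to examine a proper non-zero image $W$.

Take an element that permutes the flavors cyclically, and let $g$ be its square. Then $g$ is also cyclic on the flavors, $g_N$ is a rotation, and $g$ preserves the columns in cases (b) and (c).

*Case (a).* The space $W$ is the sum of its intersections with the three rows. These have equal dimension, which must be one, and $g_N$ maps each to the next. Since $g^3\in K$, the rotation angle of $g_N$ is a multiple of $\pi/3$.

Modulo $\pi$, the three $\vartheta$'s are then either equal or equally spaced. The first option is the scaling type. In the second, $\vartheta_\mu+\vartheta_\tau=2\vartheta_e$ modulo $\pi$, which is the $\mu$–$\tau$ type.

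*Cases (b) and (c).* The two columns are irreducible triplets of the subgroup generated by $K$ and $g$. So $W$ is either one column, which gives the scaling type, or the graph of an equivalence between the columns.

Such an equivalence preserves the characters of $K$, commutes with $g$, and is a multiple of a unitary map. Up to exchanging $\mu$ and $\tau$, it therefore reads

$$q_\mu=c_1p_e,\qquad q_\tau=c_2p_\mu,\qquad q_e=c_3p_\tau,\qquad |c_i|=c .\tag{C8}$$

Multiplying the three equalities of characters shows that the ratio of the two column characters has order three. This is impossible in case (b), where it has order two.

In case (c), Eqs. (C3) and (C8) give

$$|m_{\mu\mu}m_{\tau\tau}|=2c\,|p_\mu|^2\,|m_{ee}|,\qquad |m_{\mu\tau}|\ge c\,|p_\mu|^2-\tfrac12|m_{ee}| .\tag{C9}$$

Eliminating $c|p_\mu|^2$ gives the cyclic inequality, which is symmetric in $\mu$ and $\tau$. All cases are now covered, and the theorem is proved. ∎

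## REFERENCES

[1] JUNO Collaboration, arXiv:2609.37895.

[2] M. Beccaria, D. V. Forero, P. Martínez-Miravé, C. A. Ternes, M. Tórtola and J. W. F. Valle, arXiv:2612.18488.

[3] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390.

[4] W. Elbers *et al.* (DESI Collaboration), arXiv:2503.14744; see also DESI Collaboration, arXiv:2607.27410.

[5] Y. H. Ahn, S. Baek and P. Gondolo, arXiv:1207.1229.

[6] G. Altarelli and F. Feruglio, hep-ph/0504165.

[7] K. S. Babu and S. Gabriel, arXiv:1006.0203; M. Holthausen and M. A. Schmidt, arXiv:1111.1730.

[8] S. F. King, arXiv:1512.07531; E.-H. Shang, J.-N. Lu, G.-J. Ding and S. F. King, arXiv:2601.09598.

[9] P. H. Frampton, S. L. Glashow and T. Yanagida, hep-ph/0208157.

[10] K. Harigaya, M. Ibe and T. T. Yanagida, arXiv:1205.2198; D. M. Barreiros, R. G. Felipe and F. R. Joaquim, arXiv:1802.04563.

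[11] S. Goswami, S. Khan and A. Watanabe, arXiv:0811.4744; Z.-h. Zhao, arXiv:2103.08867.

[12] W. Grimus and L. Lavoura, hep-ph/0305046.

[13] P. M. Ferreira, L. Lavoura and P. O. Ludl, arXiv:1304.1654.

[14] D. Jurčiukonis and L. Lavoura, arXiv:1712.04292; arXiv:1902.07544.

[15] J. Ellis and S. Lola, hep-ph/9904279; S. Antusch, M. Drees, J. Kersten, M. Lindner and M. Ratz, hep-ph/0108005.

[16] M. Fukugita and T. Yanagida, Phys. Lett. B **174**, 45 (1986).

[17] L. Covi, E. Roulet and F. Vissani, hep-ph/9605319.

[18] W. Buchmüller, P. Di Bari and M. Plümacher, hep-ph/0401240.
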